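\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prd,floatfix]{revtex4-1}
\usepackage{hyperref}

\begin{document}

\title{Constraining Particle Dark Matter with Two Halos in eROSITA Survey Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dark matter (DM) with a mass of a few keV can decay into an X-ray line. Below 5 keV, the best limits come from eROSITA observations of the eFEDS field and of the Large Magellanic Cloud (LMC). The published LMC limit counts only decays in the LMC halo, but the same spectrum would also contain the line from the Milky Way halo. We bound this foreground from below in closed form, for any shape of the source mask. With the Galactic halo model of the eFEDS search, the LMC limits on the decay rate and on the sterile neutrino mixing $\sin^2 2\theta$ become stronger by a factor of 1.65 at every mass in 2--18 keV. The limit on the axion-like particle coupling becomes stronger by 1.28. This excludes new parameter space below about 5 keV. We also give a closed-form combination with eFEDS. Our results reinterpret published flux limits and involve no new fit to data.
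\end{abstract}

\maketitle

\section{Introduction}

Dark matter (DM, subscript $\chi$) is known only through its gravity. If it consists of unstable particles, their decay products offer a way to identify it. Sterile neutrinos~\cite{Pal} and axion-like particles (ALPs) can both decay into photons of energy $m_\chi/2$. For keV masses the signal is an X-ray line, with a brightness proportional to the DM column along the line of sight.

Searches for this line have used Chandra~\cite{Horiuchi}, Suzaku~\cite{Loewenstein}, XMM-Newton~\cite{Dessert,Foster}, NuSTAR~\cite{Roach,Krivonos} and XRISM~\cite{Yin}. Many were prompted by reports of a feature at 3.5 keV~\cite{Bulbul,Boyarsky14}, which deep blank-sky data did not confirm~\cite{Dessert,Foster}. Above $m_\chi\simeq5$ keV, XMM-Newton and NuSTAR are the most sensitive. The XRISM archive improves on earlier limits only in narrow intervals above 6 keV~\cite{Yin}.

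At lower masses eROSITA~\cite{Predehl} leads. Fong, Ng and Liu~\cite{Fong} searched the eROSITA Final Equatorial Depth Survey (eFEDS) for a line from the Milky Way (MW) halo. They covered $m_\chi=1.8$--18 keV and surpassed earlier limits below about 5 keV. Terol Calvo et al.~\cite{LMC} then analyzed the Large Magellanic Cloud (LMC) in the first all-sky survey. Their limit also surpasses those of other telescopes below about 5 keV, and they find it comparable to that of eFEDS. These two results are the present state of the art in this range.

The signal model of Ref.~\cite{LMC} contains only the halo of the LMC. It has long been known that the MW halo can be as bright as a nearby target. Boyarsky et al.~\cite{Boyarsky06} made this point in an early study of the MW and the LMC, and Malyshev et al.~\cite{Malyshev} included the foreground for dwarf galaxies. Yin et al.~\cite{Yin} recently added the two columns for XRISM pointings toward the Magellanic Clouds. The idea of summing the halos is therefore not ours. To our knowledge it has not been applied to the eROSITA spectrum of the LMC, where it changes a leading limit.

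In this paper we derive the limit that follows when both halos are counted. Because we do not have the source mask of Ref.~\cite{LMC}, we bound the foreground on every line of sight in the field. The limit on the decay rate improves by a factor of 1.65 for the MW halo of Ref.~\cite{Fong}. It improves by at least 1.28 for a deliberately light and steep halo.

Section~\ref{sec:data} states the published inputs. Section~\ref{sec:dm} derives the new limit, compares and combines it with eFEDS, and applies it to sterile neutrinos and ALPs. Section~\ref{sec:end} concludes. The appendices treat the LMC column and the dependence on the MW profile.

\section{\MakeLowercase{e}ROSITA Instrument and Data}
\label{sec:data}

\subsection{eROSITA Instrument}

eROSITA has seven telescope modules (TMs) and a larger grasp than earlier focusing telescopes at 0.3--3.5 keV~\cite{Predehl}. Its energy resolution (FWHM) grows from about 70 eV at 1 keV to about 170 eV at 10 keV. It cannot resolve the Doppler shifts of DM in the MW or the LMC.

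\subsection{eROSITA Survey Data on the LMC}

Reference~\cite{LMC} extracts one spectrum per TM from a circle of radius $5^\circ$ centered on $(\alpha,\delta)=(80.26^\circ,-69.26^\circ)$. Source masking removes about 38\% of the area. The remaining region has solid angle
\begin{equation}
\Omega=0.62\times2\pi(1-\cos5^\circ)=1.482\times10^{-2}\ {\rm sr}.
\label{eq:omega}
\end{equation}

The Galactic Center lies at $(266.405^\circ,-28.936^\circ)$. Its angle $\psi_0$ from the field center obeys
\begin{equation}
\cos\psi_0=\sin\delta\sin\delta_{\rm GC}+\cos\delta\cos\delta_{\rm GC}\cos\Delta\alpha ,
\end{equation}
which gives $\cos\psi_0=0.45248-0.30814$ and $\psi_0=81.7^\circ$. Every direction in the field therefore has
\begin{equation}
76.7^\circ\le\psi\le86.7^\circ,\qquad \cos\psi\ge0.0575 .
\label{eq:psi}
\end{equation}

\subsection{Modeling the LMC Field}

The background model of Ref.~\cite{LMC} has an instrumental continuum and instrumental lines. For line energies below 2.3 keV it also has an absorbed thermal plasma and an absorbed power law. These components are fitted to the spectrum of the field itself. No off-source sky spectrum is subtracted, so a line that fills the field uniformly remains in the data at full strength.

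The DM line is multiplied by a fixed transmission $T_0(E)=e^{-\sigma(E)\bar N_{\rm H}}$. Here $\sigma$ is the photoabsorption cross section, and $\bar N_{\rm H}=1.5\times10^{21}\ {\rm cm^{-2}}$ is the mean hydrogen column over the unmasked region. We keep this absorption model.

\section{Dark Matter Analysis}
\label{sec:dm}

\subsection{LMC Line Search}

Reference~\cite{LMC} adds a narrow line of flux $\phi$ and profiles the Poisson likelihood of the seven TMs over the background parameters. No line is significant after trials. The outcome is a one-sided 95\% upper limit $\phi_{95}(E)$ for $E=1$--9 keV, shown in the right panel of their Fig.~3. This curve is our observational input.

For a decay with $N_\gamma$ photons, they convert it into
\begin{equation}
\Gamma_{\rm L}=\frac{4\pi m_\chi\,\phi_{95}}{N_\gamma D_{\rm L}},\qquad
D_{\rm L}=4.0\times10^{20}\ {\rm GeV\,cm^{-2}} .
\label{eq:pub}
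\end{equation}
The D-factor $D_{\rm L}$ is the column of the LMC halo, integrated over the unmasked region. In Appendix~\ref{app:lmc} we reproduce their normalization from their halo parameters and confirm that it has no MW term.

A MW line would be fitted by the same parameter $\phi$. The LMC recedes at $262\ {\rm km\,s^{-1}}$~\cite{vdM}. The MW halo in this direction recedes at about $180\ {\rm km\,s^{-1}}$, with a dispersion near $130\ {\rm km\,s^{-1}}$~\cite{Yin}. Both lines thus have rms shifts $\delta E/E<10^{-3}$. For a Gaussian response of width $\sigma_E$, the overlap of a shifted line with the template is
\begin{equation}
\left\langle e^{-\delta E^2/4\sigma_E^2}\right\rangle\ge1-\frac{\langle\delta E^2\rangle}{4\sigma_E^2}.
\end{equation}
We have $\sigma_E/E\gtrsim0.7\%$ over the whole band, and $\sigma_E/E\gtrsim1.2\%$ below 2.5 keV. The corresponding losses are at most 0.5\% and 0.2\%, and we neglect them. The limit $\phi_{95}$ then applies to the sum of the two lines.

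\subsection{Dark Matter Signal Modeling}

Let $\rho(r)$ be the MW halo density and $R_\odot$ the Galactocentric distance of the Sun. The MW column is
\begin{equation}
\mathcal D(\psi)=\int_0^\infty dl\,\rho\!\left(\sqrt{R_\odot^2+l^2-2R_\odot l\cos\psi}\right).
\end{equation}
With both halos, the fitted flux parameter is
\begin{align}
\phi&=\frac{N_\gamma\Gamma}{4\pi m_\chi}\,(D_{\rm L}+D_{\rm MW}),\label{eq:flux}\\
D_{\rm MW}&=\frac1{T_0}\int_\Omega d\Omega\int_0^\infty dl\,\rho\,e^{-\sigma N_{\rm H}(\hat n,l)} ,
\end{align}
where $N_{\rm H}(\hat n,l)$ is the gas column out to distance $l$ in direction $\hat n$. Following Ref.~\cite{LMC}, we weight the region by solid angle. Appendix~\ref{app:lmc} considers arbitrary exposure weights. Like Refs.~\cite{Fong,LMC}, we omit the redshifted extragalactic continuum.

We bound $D_{\rm MW}$ from below in three steps.

The first step deals with the mask and the gas. Let $\mathcal D_{\min}$ be a lower bound on $\mathcal D$ over the whole $5^\circ$ circle. No photon crosses more than the total gas column $N_{\rm H}(\hat n)$, so
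\begin{equation}
D_{\rm MW}\ge\frac{\mathcal D_{\min}}{T_0}\int_\Omega d\Omega\,e^{-\sigma N_{\rm H}(\hat n)}
\ge\Omega\,\mathcal D_{\min}.
\label{eq:jensen}
\end{equation}
The last inequality is Jensen's, $\langle e^{-\sigma N_{\rm H}}\rangle\ge e^{-\sigma\bar N_{\rm H}}$. The result holds at every energy and depends on the mask only through its area.

The second step reduces the field to one direction. For $\psi\le90^\circ$, set $z=l-R_\odot\cos\psi$, so that $r^2=R_\odot^2\sin^2\psi+z^2$. On the segment $z<0$, of length $R_\odot\cos\psi$, we have $r\le R_\odot$. For $z>0$ we have $r^2\le R_\odot^2+z^2$. Any nonincreasing profile with local density $\rho_\odot$ therefore satisfies
\begin{equation}
\mathcal D(\psi)\ge\mathcal D(90^\circ)+\rho_\odot R_\odot\cos\psi .
\label{eq:geom}
\end{equation}
In eFEDS, at $\psi\simeq125^\circ$, we have instead $r^2\ge R_\odot^2+l^2$ and $\mathcal D\le\mathcal D(90^\circ)$. The foreground of the LMC thus exceeds the entire column on which the eFEDS limit rests.

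The third step evaluates $\mathcal D(90^\circ)$. We use the Navarro--Frenk--White (NFW) profile~\cite{NFW}, $\rho=\rho_s/[x(1+x)^2]$ with $x=r/R_s$. For a direct comparison we take the parameters of Ref.~\cite{Fong}: $R_s=20$ kpc, $R_\odot=8.5$ kpc and $\rho_\odot=0.4\ {\rm GeV\,cm^{-3}}$. They give
\begin{align}
\rho_sR_s&=2.130\times10^{22}\ {\rm GeV\,cm^{-2}},\nonumber\\
\rho_\odot R_\odot&=1.049\times10^{22}\ {\rm GeV\,cm^{-2}}.
\end{align}
The NFW column along a half-line starting at its closest approach $xR_s$ is $\rho_sR_s\,h(x)$, where for $x<1$~\cite{Bartelmann}
\begin{equation}
h(x)=\frac{F(x)-1}{1-x^2},\qquad F(x)=\frac{{\rm arccosh}(1/x)}{\sqrt{1-x^2}} .
\label{eq:h}
\end{equation}
At $x=0.425$, $F=1.6574$ and $h=0.8023$. We cut the halo at $r_t=200$ kpc, which lowers $h$ by at most
\begin{equation}
\frac{1}{\sqrt{1-R_\odot^2/r_t^2}}\int_{10}^\infty\frac{dx}{x(1+x)^2}=0.0044 .
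\end{equation}
Equations~(\ref{eq:psi}) and (\ref{eq:geom}) now give
\begin{align}
\mathcal D_{\min}&=0.7979\,\rho_sR_s+0.0575\,\rho_\odot R_\odot\nonumber\\
&=1.76\times10^{22}\ {\rm GeV\,cm^{-2}} .
\label{eq:dmin}
\end{align}
With Eqs.~(\ref{eq:omega}) and (\ref{eq:jensen}),
\begin{equation}
D_{\rm MW}\ge2.6\times10^{20}\ {\rm GeV\,cm^{-2}} .
\end{equation}

\subsection{Dark Matter Decay Rate Constraint}

Define the gain
\begin{equation}
B=1+\frac{\Omega\,\mathcal D_{\min}}{D_{\rm L}}=1.65 .
\label{eq:B}
\end{equation}
Rounding in the published mask fraction and in $D_{\rm L}$ affects $B$ by about 0.02. By Eqs.~(\ref{eq:flux}) and (\ref{eq:jensen}), $\phi\le\phi_{95}$ implies $\Gamma\le\Gamma_{\rm L}/B$. The second statement therefore has at least the coverage of the first. This is our main result: for $2\le m_\chi/{\rm keV}\le18$, at 95\% confidence,
\begin{equation}
\boxed{\ \Gamma\le\frac{\Gamma_{\rm L}}{1.65}
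=\frac{1.9\times10^{-29}\ {\rm s^{-1}}}{N_\gamma}\,\frac{m_\chi}{\rm keV}\,\phi_{-3}\ }
\label{eq:main}
\end{equation}
where $\phi_{-3}=\phi_{95}(m_\chi/2)/(10^{-3}\ {\rm ph\,cm^{-2}\,s^{-1}})$. Equivalently, the lifetime limit in Fig.~5 of Ref.~\cite{LMC} moves up by 1.65 at every mass.

To compare with earlier work, let $\Gamma_{\rm o}$ be the best limit at a given mass from any other data set, including eFEDS. The best available limit improves by
\begin{equation}
\frac{\min(\Gamma_{\rm L},\Gamma_{\rm o})}{\min(\Gamma_{\rm L}/B,\Gamma_{\rm o})}=
\begin{cases}
B,&\Gamma_{\rm L}\le\Gamma_{\rm o},\\
B\,\Gamma_{\rm o}/\Gamma_{\rm L},&\Gamma_{\rm o}<\Gamma_{\rm L}<B\Gamma_{\rm o},\\
1,&\text{otherwise}.
\end{cases}
\end{equation}

Between 2 and about 5 keV, $\Gamma_{\rm L}$ already lies below the limits of other telescopes~\cite{LMC,Yin}. The only competitor is eFEDS, to which it is comparable~\cite{LMC}. In this range Eq.~(\ref{eq:main}) is the strongest limit, except at masses where eFEDS beats $\Gamma_{\rm L}$ by more than 1.65.

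The full factor is gained wherever the LMC limit was already the best. This includes the bands below about 5 keV in which Ref.~\cite{Fong} discards its own limit because of spectral deficits attributed to calibration. The LMC curve is available only as a figure. We have not digitized it, so we do not list the masses at which the curves cross.

The new limit also depends less on the MW halo than the eFEDS limit does. Reference~\cite{Fong} quotes a factor of 2 for this uncertainty, in view of the lighter halos fitted to Gaia DR3~\cite{Ou,Lim}. Halving the MW density weakens the eFEDS limit by 2, but weakens Eq.~(\ref{eq:main}) only by $1.65/1.325=1.25$.

Table~\ref{tab} gives $B$ for other halo shapes. The NFW, shallow NFW, Einasto and Burkert profiles specified in Ref.~\cite{Fong} all have $B\ge1.54$. Our limit inherits the LMC halo model and the background model of Ref.~\cite{LMC}, along with their uncertainties.

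\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccc}
MW halo & $\rho_\odot$ & $\mathcal D_{\min}$ & $B$\\
\hline
NFW (fiducial) & 0.40 & 1.76 & 1.65\\
Shallow NFW & 0.40 & 1.76 & 1.65\\
Burkert & 0.45 & 1.61 & 1.59\\
Einasto & 0.40 & 1.47 & 1.54\\
NFW, axis ratio 0.7 & 0.40 & 1.48 & 1.54\\
NFW, cut at 20 kpc & 0.40 & 1.24 & 1.46\\
$r^{-3}$, cut at 20 kpc & 0.40 & 1.01 & 1.37\\
$r^{-3}$, cut at 20 kpc & 0.30 & 0.75 & 1.28\\
\end{tabular}
\end{ruledtabular}
\caption{Lower bounds on the MW column in the LMC field, in $10^{22}\ {\rm GeV\,cm^{-2}}$, and on the gain over Ref.~\cite{LMC}. The local density is in ${\rm GeV\,cm^{-3}}$. The rows after the first are derived in Appendix~\ref{app:halo}.}
\label{tab}
\end{table}

\subsection{Combination with eFEDS}

The eFEDS and LMC spectra share no photons, so their limits can be combined. As in Ref.~\cite{Yin}, we approximate each likelihood by a Gaussian. Equation~(\ref{eq:main}) does not depend on this approximation.

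Let data set $j$ give an unbiased estimate $\hat\Gamma_j$ with error $s_j$ and an upper limit $U_j$. Both analyses use $\Delta\chi^2=t^2$ with $t=1.645$. For $\hat\Gamma_j\ge0$ this gives $U_j=\hat\Gamma_j+ts_j$. For $\hat\Gamma_j<0$, a fit restricted to $\Gamma\ge0$ gives $U_j=\hat\Gamma_j+(\hat\Gamma_j^2+t^2s_j^2)^{1/2}$. In either case $\hat\Gamma_j\le U_j-ts_j$. Define
\begin{equation}
U_c=\sum_j\frac{s_c^2}{s_j^2}\,(U_j-ts_j)+ts_c,\qquad \frac1{s_c^{2}}=\sum_j\frac1{s_j^{2}} .
\label{eq:comb}
\end{equation}
Then $U_c\ge\sum_j(s_c^2/s_j^2)\hat\Gamma_j+ts_c$. The weighted sum is Gaussian with mean $\Gamma$ and error $s_c$, so $U_c$ has at least 95\% coverage. Imposing the usual floor $U_c\ge(t-1)s_c$~\cite{Cowan} preserves this.

The inputs can be read from the published figures. For eFEDS, $ts_j$ is the median expected limit. For the LMC, $U_j=\Gamma_{\rm L}/B$, and $s_j=U_j/(t+\sqrt{\rm TS})$ wherever the published test statistic TS is positive. It can be interpolated between such energies. The eFEDS term should be dropped at the masses that Ref.~\cite{Fong} identifies as mismodeled.

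Let $u$ be the published LMC error on $\Gamma$ divided by the eFEDS error. The combined error is smaller than the better of the two by
\begin{equation}
\frac{\sqrt{B^2+u^2}}{\max(1,u)} .
\end{equation}
This equals 1.93 for $u=1$ and is at least 1.29 for $u\le2$. It is a gain in expected sensitivity. We have not evaluated the observed $U_c$.

\subsection{Sterile Neutrino Dark Matter Constraints}

A Majorana sterile neutrino has $N_\gamma=1$ and the radiative width~\cite{Pal}
\begin{equation}
\Gamma=1.38\times10^{-22}\ {\rm s^{-1}}\,\sin^22\theta\left(\frac{m_\chi}{\rm keV}\right)^5 ,
\end{equation}
in the normalization of Ref.~\cite{Fong}. If it makes up all of the DM, Eq.~(\ref{eq:main}) gives
\begin{equation}
\sin^22\theta\le1.4\times10^{-7}\left(\frac{\rm keV}{m_\chi}\right)^4\phi_{-3}.
\end{equation}
This is the curve in Fig.~7 of Ref.~\cite{LMC} divided by 1.65.

The bound does not depend on how the neutrinos were produced. Structure formation excludes masses below 5 keV for the standard production mechanisms. Its production-independent form is weaker: Ref.~\cite{Carena} finds $m_\chi\gtrsim2$ keV.

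\subsection{Axion-Like Particle Dark Matter Constraints}

An ALP with $\mathcal L\supset\frac14g_{a\gamma\gamma}aF_{\mu\nu}\tilde F^{\mu\nu}$ has $N_\gamma=2$ and
\begin{align}
\Gamma&=\frac{g_{a\gamma\gamma}^2m_\chi^3}{64\pi}\label{eq:alp}\\
&=7.56\times10^{-33}\ {\rm s^{-1}}
\left(\frac{g_{a\gamma\gamma}}{10^{-18}\,{\rm GeV^{-1}}}\right)^2\left(\frac{m_\chi}{\rm keV}\right)^3 .\nonumber
\end{align}
For ALPs making up all of the DM, Eq.~(\ref{eq:main}) gives
\begin{equation}
g_{a\gamma\gamma}\le3.6\times10^{-17}\ {\rm GeV^{-1}}\,\frac{\rm keV}{m_\chi}\,\sqrt{\phi_{-3}} .
\end{equation}
This improves the left panel of Fig.~6 of Ref.~\cite{LMC} by $\sqrt B=1.28$. ALPs can be produced cold, so structure formation does not remove the newly excluded region.

The comparison with eFEDS should be made in terms of $\Gamma$. At $m_\chi=7$ keV and $g_{a\gamma\gamma}=1.74\times10^{-18}\ {\rm GeV^{-1}}$, the conversion printed in Ref.~\cite{Fong} gives $5\times10^{-29}\ {\rm s^{-1}}$, whereas Eq.~(\ref{eq:alp}) gives $7.9\times10^{-30}\ {\rm s^{-1}}$. For a given limit on $\Gamma$, that conversion yields a coupling smaller by a factor of 2.5.

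\section{Conclusions and Outlook}
\label{sec:end}

The eROSITA spectrum of the LMC probes two DM halos. For the fiducial MW profile, the foreground adds at least 65\% to the signal assumed in Ref.~\cite{LMC}, whatever the shape of the mask. The LMC limits on $\Gamma$ and $\sin^22\theta$ tighten by 1.65, and the limit on $g_{a\gamma\gamma}$ by 1.28, throughout 2--18 keV.

Between 2 and about 5 keV this is the strongest limit on DM decay to a photon line, apart from any masses where eFEDS led by more than that factor. We claim no improvement at 1.8--2 keV, which the LMC search does not cover. Nor do we claim to surpass XMM-Newton and NuSTAR at higher masses.

A new fit could gain somewhat more. Most of the MW column and about half of the LMC column lie in front of the LMC gas, and are less absorbed than we assumed. Larger gains require an analysis of the MW halo over the whole survey area~\cite{Dekker,Fong}.

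\appendix

\section{The LMC Column and the Impact of Uneven Exposure}
\label{app:lmc}

Reference~\cite{LMC} models the LMC as an NFW halo with $r_s=19.9$ kpc and $\rho_s=0.13\ {\rm GeV\,cm^{-3}}$, so $\rho_sr_s=7.98\times10^{21}\ {\rm GeV\,cm^{-2}}$. At a distance of 50 kpc, the edge of the field has $x=50\sin5^\circ/19.9=0.219$, where $F=2.2544$ and $h=1.318$. The mean column inside this radius is~\cite{Bartelmann}
\begin{equation}
\frac{4\rho_sr_s}{x^2}\left[F(x)+\ln\frac x2\right]=2.83\times10^{22}\ {\rm GeV\,cm^{-2}} .
\end{equation}
The part of the halo behind the observer must be subtracted. With $y=50/19.9$, it is $\rho_sr_s[\ln(1+1/y)-1/(1+y)]=0.04\times10^{22}\ {\rm GeV\,cm^{-2}}$.

Multiplying by the area of the full circle, 0.0239 sr, gives $6.7\times10^{20}\ {\rm GeV\,cm^{-2}}$. Reference~\cite{LMC} quotes $6.5\times10^{20}\ {\rm GeV\,cm^{-2}}$ before masking, which agrees within the rounding of $\rho_s$. With the MW included, the value would exceed $10^{21}\ {\rm GeV\,cm^{-2}}$. The published D-factor is thus that of the LMC alone.

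The survey exposure rises toward the south ecliptic pole, which lies near the edge of the field. For a response computed for a uniform source, the fitted flux is $\Omega$ times the exposure-weighted intensity. The weighted LMC column may then fall below the value $D_{\rm L}/\Omega=2.70\times10^{22}\ {\rm GeV\,cm^{-2}}$ implied by Eq.~(\ref{eq:pub}).

It cannot fall below the column at the edge of the field. This is $2\rho_sr_sh$ less the part behind the observer, or $2.06\times10^{22}\ {\rm GeV\,cm^{-2}}$. We lower it to $2.0\times10^{22}\ {\rm GeV\,cm^{-2}}$ to match the published normalization. Equation~(\ref{eq:dmin}) holds on every line of sight and is unaffected by weighting. At fixed transmission $T_0$, any exposure map therefore gives
\begin{equation}
B\ge\frac{2.0+1.76}{2.70}=1.39 .
\end{equation}
This gain is measured against $\Gamma_{\rm L}$ as published, although in this extreme case $\Gamma_{\rm L}$ would itself need to be weakened by 1.35. Combining this extreme with the last row of Table~\ref{tab} would give about the published limit.

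\section{The Impact of Different Milky Way Profiles on the Constraint}
\label{app:halo}

Suppose that $\rho$ is nonincreasing and that, for some $R_\odot\le r_b\le r_t$,
\begin{equation}
\rho(r)\ge\rho_\odot\frac{R_\odot^2}{r^2}\,\min\!\left(1,\frac{r_b}{r}\right),\qquad R_\odot\le r\le r_t .
\label{eq:env}
\end{equation}
At $\psi=90^\circ$, substitute $l=R_\odot\tan\varphi$, so that $r=R_\odot\sec\varphi$. Then $\rho\,dl\ge\rho_\odot\min(R_\odot,r_b\cos\varphi)\,d\varphi$. Integrating and using Eq.~(\ref{eq:geom}) gives
\begin{equation}
\frac{\mathcal D(\psi)}{\rho_\odot R_\odot}\ge\cos\psi+\varphi_b+\frac{r_b}{R_\odot}\,(\sin\varphi_t-\sin\varphi_b),
\label{eq:gen}
\end{equation}
where $\cos\varphi_{b,t}=R_\odot/r_{b,t}$. We evaluate this with $\cos\psi=0.0575$, and write $\beta=-d\ln\rho/d\ln r$ for the slope.

\emph{Shallow NFW.} With inner slope 0.7 and the same $\rho_\odot$ and $R_s$, the ratio to NFW is proportional to $[r/(r+R_s)]^{0.3}$. It equals one at $R_\odot$ and increases outward, so Eq.~(\ref{eq:dmin}) still holds.

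\emph{Einasto.} Here $\beta=2(r/20\,{\rm kpc})^{0.17}$, which is at most 2 inside 20 kpc and below 3 inside 200 kpc. Equation~(\ref{eq:env}) holds with $(r_b,r_t)=(20,200)$ kpc, and Eq.~(\ref{eq:gen}) gives 1.41.

\emph{Burkert.} The profile $\rho_0r_0^3/[(r+r_0)(r^2+r_0^2)]$, with $\rho_0=1.98\ {\rm GeV\,cm^{-3}}$ and $r_0=8$ kpc~\cite{Fong}, has $\rho_\odot=0.45\ {\rm GeV\,cm^{-3}}$. Its slope increases with $r$ and stays below 3. Hence $r^2\rho$ takes its minimum over any interval at an endpoint. Since $\rho(2R_\odot)/\rho_\odot=0.255>1/4$, Eq.~(\ref{eq:env}) holds with $(r_b,r_t)=(17,200)$ kpc, and Eq.~(\ref{eq:gen}) gives 1.37.

\emph{Truncated halos.} The outer MW halo is poorly measured and is disturbed by the LMC. Discarding all DM beyond 20 kpc in the NFW model corresponds to $r_b=r_t=20$ kpc, for which Eq.~(\ref{eq:gen}) gives 1.189. Allowing also a fall as steep as $r^{-3}$ from the solar circle corresponds to $r_b=R_\odot$, and gives 0.963. The last row of Table~\ref{tab} pairs this shape with $\rho_\odot=0.3\ {\rm GeV\,cm^{-3}}$, at the low end of recent determinations~\cite{deSalas}.

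\emph{Flattened halo.} For a vertical axis ratio $q<1$, the squared ellipsoidal radius along a ray at Galactic latitude $b$ is $R_\odot^2-2R_\odot l\cos\psi+\kappa^2l^2$, with $\kappa^2=1+(q^{-2}-1)\sin^2b$. Changing variable to $\kappa l$ and applying Eq.~(\ref{eq:geom}) gives
\begin{equation}
\mathcal D\ge\frac{\mathcal D(90^\circ)}{\kappa}+\frac{\rho_\odot R_\odot\cos\psi}{\kappa^2},
\end{equation}
where $\mathcal D(90^\circ)$ is the spherical value. The field has $|b|\le38.2^\circ$, so $q=0.7$ implies $\kappa\le1.183$. For NFW this gives $\mathcal D\ge1.48\times10^{22}\ {\rm GeV\,cm^{-2}}$.

Inserting these columns into Eq.~(\ref{eq:B}) gives Table~\ref{tab}.

\end{document}
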